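\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tb}{\tilde\beta}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}
\hypersetup{citecolor=blue,linkcolor=blue}

\begin{document}
\title[A short proof of the formula for the cohomology of $BPU(p)$]{A short proof of the formula for the mod $p$ cohomology of $BPU(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We give a short, self-contained proof of Fan's formula for the mod $p$ cohomology ring of $BPU(p)$. One diagram chase in the cohomology of a cyclic group replaces both the detection theorem of Vavpeti\v c--Viruel and the surjectivity theorem of Crowley--Gu. The same argument yields Vistoli's formula for the integral cohomology ring.
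\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. For a cohomology class $u$ of the classifying space $BG$ and a closed subgroup $H\subset G$, we write $u|_H$ for the pullback of $u$ to $BH$. Borel \cite{Borel53} showed that $u\mapsto u|_T$ identifies $H^*(BG;\Qq)$ with $H^*(BT;\Qq)^W$. With coefficients in $\Ff_p$ this can fail when the integral cohomology of $G$ has $p$-torsion.

A basic example is the projective unitary group $PU(p)$, where $p$ is an odd prime. Kono, Mimura and Shimada \cite{KMS75} computed the mod $3$ cohomology ring of $BPU(3)$. For general $p$, Kameko and Yagita \cite{KY08} found the additive structure, Vistoli \cite{Vis07} described the integral ring, and Fan \cite{Fan25} described the mod $p$ ring. Our aim is a short proof of Fan's result.

The proof in \cite{Fan25} rests on several earlier theorems. The main ones are the detection theorem of Vavpeti\v c and Viruel \cite{VV05}, and the theorem of Crowley and Gu \cite{CG21} that every integral Weyl group invariant comes from $BPU(n)$. It also uses Gu's formula for a differential \cite{Gu21}, the computation of a Weyl group in \cite{AGMV08}, and the invariant theory of Dickson \cite{Dickson11} and M\`ui \cite{Mui75}. The proof below quotes none of these. Beyond textbook material, it uses only the Becker--Gottlieb transfer.

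As in \cite{KY93,KY08,Vis07,Fan25}, we restrict classes to the maximal torus and to a subgroup $\Gamma\cong(\Zz/p)^2$. Both lie in an extension $N$ of the torus by a cyclic group of order $p$. The simplification comes from comparing the \emph{integral} spectral sequence of this extension with the \emph{mod $p$} spectral sequence of $\Gamma$. A diagram chase shows that the comparison map is injective outside column zero (Lemma \ref{lem:key}). This shows at once that the invariants lift and that $\Gamma$ detects the torsion. The Bockstein sequence then gives the mod $p$ ring.

We now state the formulas. Let $T^p\subset U(p)$ be the diagonal torus. Identify $H^*(BU(p);\Zz)=\Zz[c_1,\dots,c_p]$ with the symmetric polynomials in $H^*(BT^p;\Zz)=\Zz[t_1,\dots,t_p]$. Let $K_p$ be the ring of symmetric polynomials annihilated by $\nabla=\sum_i\partial/\partial t_i$. Let $I_p\subset K_p$ consist of the elements in the kernel of
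\[\Theta_p:\Zz[t_1,\dots,t_p]\to\Zz[\eta]/(p\eta),\qquad t_i\mapsto i\eta.\]
The polynomial $\delta=\prod_{i\neq j}(t_i-t_j)$ lies in $K_p$, and Wilson's theorem gives
\begin{equation}\label{eq:delta}
\Theta_p(\delta)=((p-1)!)^p\,\eta^{p^2-p}=-\eta^{p^2-p}.
\end{equation}
In the two theorems below, $x_i$ has degree $i$.

\begin{thm}[Vistoli \cite{Vis07}]\label{thm:vistoli}
For every odd prime $p$ there is an isomorphism of graded rings
\[H^*(BPU(p);\Zz)\cong\frac{K_p\otimes\Zz[x_{2p+2}]\otimes\Lambda[x_3]}{\langle px_{2p+2},\,px_3,\,I_px_{2p+2},\,I_px_3\rangle}.\]
\end{thm}

\begin{thm}[Fan \cite{Fan25}]\label{thm:main}
Let $p$ be an odd prime. Denote by $L_p\subset H^*(BU(p);\Ff_p)$ the subring generated by $c_1$ and the reduction of $K_p$. Put $Q_p=\Ff_p[x_{2p+2}]\otimes\Lambda_{\Ff_p}[x_3,x_{2p+1}]$, with augmentation ideal $A_p$. There is an isomorphism of graded rings
\[H^*(BPU(p);\Ff_p)\cong\frac{L_p\otimes Q_p}{\langle I_pA_p,\,c_1x_3,\,c_1x_{2p+1},\,c_1x_{2p+2}+x_3x_{2p+1}\rangle},\]
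where $I_p$ is taken modulo $p$.
\end{thm}

\begin{rem}
Several ideas used here are due to others. The group $N$ is central to \cite{VV05} and \cite{Vis07}. The presentation of $H^*(BT;\Zz)$ in the proof of Lemma \ref{lem:key} is the algebraic form of \cite[Lemma 2.1]{VV05}, which identifies $N$ with the corresponding subgroup of $SU(p)$; see also \cite[\S7]{Vis07}. Kameko \cite{Kameko} computed the cohomology of $\Zz/p$ with coefficients in a closely related mod $p$ polynomial algebra, and applied it to classifying spaces. The conclusions of Proposition \ref{prop:integral} are in \cite{Vis07}, and the transfer argument at the end of its proof follows \cite[\S1.1]{CG21}. The classes $x_i$ are those of \cite{Fan25}.
\end{rem}

\begin{nota}
From now on $p$ is an odd prime, $G=PU(p)$, and $T$ is the image of $T^p$ in $G$. We write $H^*(-)$ for integral cohomology and $\rho$ for reduction mod $p$. The integral Bockstein is $\tb:H^*(-;\Ff_p)\to H^{*+1}(-)$, and $\beta=\rho\tb$. The first Steenrod power is $P^1$. For a ring $F$, the $F$-span of $e_1,\dots,e_n$ is written $F\{e_1,\dots,e_n\}$.
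\end{nota}

\section{Classical results for $BPU(p)$}\label{sec:classical}

Everything in this section is known. The proofs are brief, so we include them, except for the construction of the transfer.

The characters of $T$ are the characters of $T^p$ that are trivial on scalars. So $S:=H^*(BT)$ is the subring of $\Zz[t_1,\dots,t_p]$ generated by the differences $t_i-t_j$. The ring $\Zz[t_1,\dots,t_p]$ is a polynomial ring $S[t_p]$, on which $\nabla$ is differentiation in $t_p$. Hence
\[S=\ker\nabla,\qquad K_p=S^W.\]
In particular, if $pg$ lies in $S$ or in $K_p$ for an integral polynomial $g$, then so does $g$. We regard both $H^*(BT;\Ff_p)$ and $H^*(BU(p);\Ff_p)$ as subrings of $\Ff_p[t_1,\dots,t_p]$. With these identifications, $u|_T$ equals the pullback of $u$ to $BU(p)$.

\begin{lem}\label{lem:away}
The restriction map $H^*(BG)\to K_p$ becomes an isomorphism after inverting $p$. Thus its kernel and cokernel are $p$-primary, and its kernel is the torsion ideal $M_0$ of $H^*(BG)$.
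\end{lem}
\begin{proof}
The quotient map and the determinant define a surjection $U(p)\to G\times S^1$ with kernel $\Zz/p$. Therefore $H^*(BU(p);\Zz[1/p])$ is a polynomial ring in $c_1$ over $H^*(BG;\Zz[1/p])$. The derivation $\nabla$ vanishes on the coefficient ring and sends $c_1$ to $p$, so its kernel is the coefficient ring.
\end{proof}

\begin{thm}[Becker--Gottlieb {\cite[Theorem 5.5]{BG75}}]\label{thm:transfer}
For a closed subgroup $H\subset G$ there is an additive, degree-preserving map $\tr:H^*(BH)\to H^*(BG)$ such that $\tr(u|_H)=\chi(G/H)\,u$ for all $u\in H^*(BG)$.
\end{thm}
As usual, this is obtained in each degree by restricting the bundle $G/H\to BH\to BG$ to a finite skeleton of sufficiently high dimension.

Put $\omega=e^{2\pi i/p}$ and define $\tilde\sigma,\tilde\tau\in U(p)$ on the standard basis, indexed modulo $p$, by $\tilde\sigma e_j=e_{j+1}$ and $\tilde\tau e_j=\omega^je_j$. Since $\tilde\tau\tilde\sigma=\omega\tilde\sigma\tilde\tau$, their images $\sigma,\tau\in G$ commute. Set
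\[C=\langle\sigma\rangle,\qquad \Gamma=\langle\tau\rangle\times C,\qquad N=T\rtimes C.\]
Thus $\Gamma\subset N$. The element $\sigma$ acts on $S$ by $t_j\mapsto t_{j+1}$. Restriction from $T$ to $\langle\tau\rangle$, followed by reduction mod $p$, is the $C$-invariant ring homomorphism
\[\theta:S\to\Ff_p[\eta],\qquad t_i-t_j\mapsto(i-j)\eta.\]
The ideal $I_p$ is the part of $K_p\cap\ker\theta$ of positive degree.

We have $H^*(B\Gamma;\Ff_p)=\Ff_p[\xi,\eta]\otimes\Lambda[a,b]$, where $\xi=\beta a$ and $\eta=\beta b$. Here $a$ and $b$ are classes of degree $1$ pulled back from $C$ and $\langle\tau\rangle$ respectively. We choose $b$ so that $\eta$ agrees with the class already so named. The class $a$ will be normalized in Section \ref{sec:main}. We write
\[\gamma(u)\in H^*(B\Gamma;\Ff_p)\]
for the restriction to $\Gamma$ of a mod $p$ class $u$, or of the reduction of an integral class $u$.

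\begin{lem}\label{lem:weyl}
For every class $u$ on $BG$, the class $\gamma(u)$ is invariant under $SL_2(\Ff_p)$.
\end{lem}
\begin{proof}
It suffices to realize each automorphism of $\Gamma$ of determinant $1$ by a conjugation in $G$. Let $X=\tilde\sigma^i\tilde\tau^j$ and $Y=\tilde\sigma^k\tilde\tau^l$ with $il-jk\equiv1\pmod p$. Then $YX=\omega XY$, and $X^p=Y^p=1$ because $p$ is odd. So $X$ carries the $\lambda$-eigenspace of $Y$ to the $\omega\lambda$-eigenspace, and $Y$ fixes some unit vector $e$. In the orthonormal basis $Xe,X^2e,\dots,X^pe$, the matrices of $X$ and $Y$ are $\tilde\sigma$ and $\tilde\tau$.
\end{proof}

The class $y=ab$ is $SL_2(\Ff_p)$-invariant, and hence so are
\[s=\beta y=\xi b-\eta a,\qquad z=P^1s=\xi^pb-\eta^pa,\qquad f=\beta z=\xi^p\eta-\eta^p\xi.\]
Direct multiplication gives
\begin{equation}\label{eq:relations}
y^2=ys=yz=0,\qquad fy+sz=0.
\end{equation}
Since $sz\neq0$, the classes $1,s,z,y$ are linearly independent over $\Ff_p[\xi,\eta]$. For polynomials $g_i\in\Ff_p[\xi,\eta]$ we have $\beta(g_0+g_1a+g_2b+g_3y)=g_1\xi+g_2\eta+g_3s$, and therefore
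\begin{equation}\label{eq:kerbeta}
\ker\beta=\Ff_p[\xi,\eta]\{1,s\}.
\end{equation}

Let $d\in H^{2p^2-2p}(BG)$ be the Chern class $c_{p^2-p}$ of the conjugation representation of $G$ on complex $p\times p$ matrices. The nonzero weights are the $t_i-t_j$ with $i\neq j$, so $d|_T=\delta$. Put $h=\gamma(d)$. By \eqref{eq:kerbeta} and \eqref{eq:delta}, $h$ is a polynomial in $\xi,\eta$ with $h(0,\eta)=-\eta^{p^2-p}$. It is invariant by Lemma \ref{lem:weyl}.

\begin{lem}[Dickson \cite{Dickson11}]\label{lem:dickson}
The ring $\Ff_p[\xi,\eta]^{SL_2(\Ff_p)}$ is the polynomial ring $\Ff_p[f,h]$.
\end{lem}
\begin{proof}
Let $g$ be an invariant form of degree $k>0$ in $\xi,\eta$, with $g(0,\eta)=\lambda\eta^k$. The substitution $\eta\mapsto\eta+\xi$ changes the coefficient of $\xi\eta^{k-1}$ by $k\lambda$, so $k\lambda=0$. The diagonal matrices give $\mu^k\lambda=\lambda$ for all $\mu\in\Ff_p^\times$. Hence $\lambda=0$ unless $p^2-p$ divides $k$.

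After subtracting a multiple of a power of $h$, we may therefore assume that $\xi$ divides $g$. By invariance, every nonzero linear form then divides $g$, and so $f$ does. Induction applied to $g/f$ shows that $g\in\Ff_p[f,h]$. Finally, $f$ and $h$ are algebraically independent, because $f$ is nonzero and vanishes at $\xi=0$, while $h(0,\eta)$ is not constant.
\end{proof}

Reductions of integral classes lie in $\ker\beta$. So \eqref{eq:kerbeta} and the last two lemmas give
\begin{equation}\label{eq:image}
\gamma(H^*(BG))\subset\Ff_p[f,h]\{1,s\}=\Ff_p[h]\oplus\Ff_p[f,h]\{s,f\}.
\end{equation}
Restriction to $\langle\tau\rangle$ sets $a=\xi=0$. It is injective on the first summand and zero on the second.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the main step. Write $S_k=H^{2k}(BT)$, and view $\theta$ as a map from $S_k$ to the trivial $C$-module $\Ff_p\{\eta^k\}=\Ff_p$.

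\begin{lem}\label{lem:key}
The map $\theta_*:H^i(C;S_k)\to H^i(C;\Ff_p)$ is injective for all $i>0$ and $k\geq0$.
\end{lem}
\begin{proof}
Let $C$ permute the variables of $V=\Zz[v_1,\dots,v_p]$ cyclically, and let $V_k$ be the group of forms of degree $k$. Sending $v_j$ to $t_{j+1}-t_j$, with indices modulo $p$, identifies $S$ with $V/(v)$, where $v=v_1+\dots+v_p$. Note that $\theta(t_{j+1}-t_j)=\eta$ for every $j$. So if $\epsilon$ denotes evaluation at $(1,\dots,1)$, we have a commutative diagram of $C$-modules with exact rows:
\[\xymatrix{
0\ar[r]&V_{k-1}\ar[r]^{v}\ar[d]^{\epsilon}&V_k\ar[r]\ar[d]^{\epsilon}&S_k\ar[r]\ar[d]^{\theta}&0\\
0\ar[r]&\Zz\ar[r]^{p}&\Zz\ar[r]&\Ff_p\ar[r]&0.}\]
The group $C$ acts freely on the monomials other than the powers of $v_1\cdots v_p$. Thus each $V_m$ is the sum of a free $\Zz C$-module and at most one trivial summand $\Zz$, on which $\epsilon$ is an isomorphism. It follows that the outer vertical maps are injective in the following diagram with exact rows:
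\[\xymatrix{
H^i(C;V_k)\ar[r]\ar[d]^{\epsilon_*}&H^i(C;S_k)\ar[r]\ar[d]^{\theta_*}&H^{i+1}(C;V_{k-1})\ar[d]^{\epsilon_*}\\
H^i(C;\Zz)\ar[r]^{\rho}&H^i(C;\Ff_p)\ar[r]&H^{i+1}(C;\Zz).}\]
The map $\rho$ is also injective, since $p$ annihilates $H^i(C;\Zz)$. If $\theta_*u=0$, the right square shows that $u$ comes from some $u'\in H^i(C;V_k)$, and the left square shows that $u'=0$.
\end{proof}

\begin{prop}\label{prop:integral}
The restriction map $H^*(BG)\to K_p$ is surjective, and $\gamma$ is injective on its kernel $M_0$.
\end{prop}
\begin{proof}
Let $E$ be the integral Serre spectral sequence of $BT\to BN\to BC$, and let $\bar E$ be the mod $p$ Serre spectral sequence of $B\langle\tau\rangle\to B\Gamma\to BC$. The second fibration is a product, so $\bar E_2=\bar E_\infty$. Restriction and reduction give a map $E\to\bar E$. The odd rows of $E_2$ vanish, and on $E_2^{i,2k}$ this map is $\theta_*$. By Lemma \ref{lem:key}, $E_2\to\bar E_2$ is injective in all columns $i>0$. Every differential takes its values in these columns, so induction on the page shows that all differentials of $E$ vanish.

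This has two consequences. First, $H^*(BN)\to S^C$ is surjective. Second, $\gamma$ is injective on the kernel of this map. Indeed, a nonzero homogeneous element of the kernel has a nonzero leading term in some $E_\infty^{i,j}$ with $i>0$, and this term has nonzero image in $\bar E_\infty^{i,j}$. In particular, $p$ annihilates the kernel.

Since $G/T\to G/N$ is a $p$-fold covering and $\chi(G/T)=p!$, we have $\chi(G/N)=(p-1)!$. By Theorem \ref{thm:transfer}, restriction to $N$ is injective on the $p$-primary group $M_0$. Hence $\gamma$ is injective on $M_0$.

Now let $g\in K_p$. Choose $w\in H^*(BN)$ with $w|_T=g$. By Lemma \ref{lem:away}, there are $n\geq0$ and $u\in H^*(BG)$ with $u|_T=p^ng$. Then $p^nw-u|_N$ vanishes on $T$, so it is torsion. Its transfer $p^n\tr(w)-(p-1)!\,u$ is torsion too, and restricting to $T$ gives $\tr(w)|_T=(p-1)!\,g$. The cokernel of $H^*(BG)\to K_p$ is thus annihilated by $(p-1)!$. Being $p$-primary, it is zero.
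\end{proof}

Next we define the generators. The map $\pi_1U(p)\to\pi_1G=\Zz/p$ is surjective. By the Hurewicz theorem, $H^2(BG)=0$ and $H^2(BG;\Ff_p)\cong H^2(BU(p);\Ff_p)$. Let $x_2\in H^2(BG;\Ff_p)$ correspond to $c_1$, and put
\[x_3=\tb x_2,\qquad x_{2p+1}=P^1\rho(x_3),\qquad x_{2p+2}=\tb x_{2p+1}.\]
These three classes vanish on $T$, because $S$ is torsion free and concentrated in even degrees. We use the same names for the reductions of $x_3$, $x_{2p+2}$ and $d$.

Since $H^2(BG)=0$, the torsion class $x_3$ is nonzero. By Proposition \ref{prop:integral}, $\beta\gamma(x_2)=\gamma(x_3)\neq0$. The class $\gamma(x_2)\in\Ff_p\{\xi,\eta,y\}$ is invariant under $-1\in SL_2(\Ff_p)$, so it is a nonzero multiple of $y$. We normalize $a$ so that it equals $y$. Then
\begin{equation}\label{eq:gamma}
\gamma(x_2)=y,\quad\gamma(x_3)=s,\quad\gamma(x_{2p+1})=z,\quad\gamma(x_{2p+2})=f,\quad\gamma(d)=h.
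\end{equation}

\begin{lem}\label{lem:torsion}
The following statements hold.
\begin{enumerate}
\item[(a)] The classes $d^ix_{2p+2}^jx_3$ and $d^ix_{2p+2}^{j+1}$, for $i,j\geq0$, form an $\Ff_p$-basis of $M_0$.
\item[(b)] Every element of $I_p$ equals $u|_T$ for some $u\in H^*(BG)$ with $\gamma(u)=0$.
\item[(c)] $K_p=I_p+\Zz[\delta]$.
\end{enumerate}
\end{lem}
\begin{proof}
The classes in (a) lie in $M_0$, and $\gamma$ sends them to an $\Ff_p$-basis of $\Ff_p[f,h]\{s,f\}$. If $u\in H^*(BG)$ and $u|_T\in I_p$, then $u$ vanishes on $\langle\tau\rangle$, so $\gamma(u)\in\Ff_p[f,h]\{s,f\}$ by \eqref{eq:image}. This applies in particular to $u\in M_0$, and (a) follows because $\gamma$ is injective on $M_0$.

For (b), take any lift $u$ of the given element, and subtract the element of $M_0$ that has the same image under $\gamma$. For (c), Proposition \ref{prop:integral} and \eqref{eq:image} give $\theta(K_p)\subset\Ff_p[\eta^{p^2-p}]=\theta(\Zz[\delta])$. This proves (c) in positive degrees, and degree zero is clear.
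\end{proof}

\begin{lem}\label{lem:c1}
For $k\geq0$, the class $c_1\delta^k\in H^*(BT;\Ff_p)$ does not lie in $\rho(K_p)$.
\end{lem}
\begin{proof}
The element $c_1-pt_1$ lies in $S$ and reduces to $c_1$. If the lemma failed, $(c_1-pt_1)\delta^k+pg$ would be symmetric for some $g\in S$. Applying $\sigma-1$ and dividing by $p$, we would get $(t_2-t_1)\delta^k=\sigma g-g$. But $\theta$ annihilates the right side, and it sends the left side to $\eta\,\theta(\delta)^k\neq0$.
\end{proof}

Put $R=H^*(BG;\Ff_p)$. Let $M\subset R$ be the span of the classes
\begin{equation}\label{eq:basis}
d^ix_{2p+2}^j\,m,\qquad i,j\geq0,\quad m\in\{x_3,\ x_{2p+1},\ x_{2p+2},\ x_2x_{2p+2}\}.
\end{equation}
By \eqref{eq:gamma}, $\gamma$ sends these classes to an $\Ff_p$-basis of $\Ff_p[f,h]\{s,z,f,fy\}$. So they form a basis of $M$, and $\gamma$ is injective on $M$. Let
\[L=\{u\in R:\gamma(u)\in\Ff_p[h]\{1,y\}\}.\]
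This is a graded subring of $R$, since $y^2=0$.

\begin{prop}\label{prop:split}
We have $R=L\oplus M$. Restriction to $T$ has kernel $M$ and image $L_p$, and hence induces a ring isomorphism $L\cong L_p$.
\end{prop}
\begin{proof}
Let $u\in R$. The class $\tb u$ is torsion. By Lemma \ref{lem:torsion}(a), there are integral polynomials $q,q'$ in $d$ and $x_{2p+2}$ such that
\[\tb u=qx_3+q'x_{2p+2}=\tb(qx_2+q'x_{2p+1}).\]
Since $\ker\tb$ is the image of $\rho$, it follows that
\begin{equation}\label{eq:span}
R=\rho(H^*(BG))+\Ff_p[d]\,x_2+M.
\end{equation}
Applying $\gamma$ and using \eqref{eq:image}, we get
\[\gamma(R)\subset\Ff_p[f,h]\{1,y,s,z\}=\Ff_p[h]\{1,y\}\oplus\gamma(M).\]
As $\gamma$ is injective on $M$, this proves $R=L\oplus M$.

The classes \eqref{eq:basis} vanish on $T$. By \eqref{eq:span} and Proposition \ref{prop:integral}, the image of $R$ in $H^*(BT;\Ff_p)$ is therefore $\rho(K_p)+\Ff_p[\delta]c_1$. This image is a ring, it contains the generators of $L_p$, and it is contained in $L_p$. Hence it equals $L_p$, and Lemma \ref{lem:torsion}(c) gives
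\begin{equation}\label{eq:Lp}
L_p=\rho(I_p)+\Ff_p[\delta]\{1,c_1\}.
\end{equation}

Finally, let $u\in R$ be homogeneous with $u|_T=0$. By \eqref{eq:span}, $u\equiv\rho(w)+\lambda d^kx_2$ modulo $M$, for some $w\in H^*(BG)$, $\lambda\in\Ff_p$ and $k\geq0$. Restricting to $T$ and using Lemma \ref{lem:c1}, we find that $\lambda=0$ and $w|_T\in pK_p$. By Proposition \ref{prop:integral}, $w-pw'\in M_0$ for some $w'\in H^*(BG)$. So $\rho(w)\in\rho(M_0)\subset M$ by Lemma \ref{lem:torsion}(a), and $u\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi:L_p\to L$ be the inverse of the isomorphism in Proposition \ref{prop:split}. Since $x_2$ and $d$ lie in $L$, we have $\phi(c_1)=x_2$ and $\phi(\delta)=d$. Since $\ker\gamma\subset L$, Lemma \ref{lem:torsion}(b) shows that $\gamma\phi$ vanishes on $\rho(I_p)$.

Extend $\phi$ to a homomorphism of graded rings $\Phi:L_p\otimes Q_p\to R$ by sending each generator of $Q_p$ to the class of the same name. Let $r$ be one of the relations in the theorem. Then $r\in L_p\otimes A_p$, so $\Phi(r)$ vanishes on $T$ and lies in $M$. Also $\gamma\Phi(r)=0$, by \eqref{eq:relations}, \eqref{eq:gamma} and the previous paragraph. Hence $\Phi(r)=0$, and $\Phi$ factors through the quotient ring in the theorem.

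By \eqref{eq:Lp} and the relations, this quotient ring is spanned by $L_p$ together with the elements
\[\delta^ix_{2p+2}^j\,m,\qquad i,j\geq0,\quad m\in\{x_3,\ x_{2p+1},\ x_{2p+2},\ c_1x_{2p+2}\}.\]
The map $\Phi$ sends $L_p$ isomorphically onto $L$, and it sends these elements to the basis \eqref{eq:basis} of $M$. Since $R=L\oplus M$, the induced map from the quotient ring to $R$ is bijective.
\end{proof}

\section{A short proof of Theorem \ref{thm:vistoli}}\label{sec:vistoli}

Let $L_0\subset H^*(BG)$ be the subring of classes $u$ with $\gamma(u)\in\Ff_p[h]$. By Lemma \ref{lem:torsion}(a), $\gamma$ maps $M_0$ isomorphically onto the second summand in \eqref{eq:image}. Hence $H^*(BG)=L_0\oplus M_0$, and Proposition \ref{prop:integral} shows that restriction to $T$ is a ring isomorphism $L_0\cong K_p$. Its inverse sends $\delta$ to $d$, and by Lemma \ref{lem:torsion}(b) it sends $I_p$ into $\ker\gamma$.

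The class $x_3^2$ is annihilated by both $2$ and $p$, so it is zero. We therefore obtain a ring homomorphism
\[K_p\otimes\Zz[x_{2p+2}]\otimes\Lambda[x_3]\to H^*(BG).\]
It sends the relations of Theorem \ref{thm:vistoli} into $M_0\cap\ker\gamma=0$. By Lemma \ref{lem:torsion}(c), the quotient by these relations is spanned by $K_p$ and the elements $\delta^ix_{2p+2}^jx_3$ and $\delta^ix_{2p+2}^{j+1}$, for $i,j\geq0$. These elements are annihilated by $p$ and map to an $\Ff_p$-basis of $M_0$, while $K_p$ maps isomorphically onto $L_0$. So the quotient maps isomorphically onto $H^*(BG)$. \qed

\begin{thebibliography}{99}

\bibitem{AGMV08}
K.~K.~S. Andersen, J.~Grodal, J.~M. M{\o}ller, and A.~Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. (2) \textbf{167} (2008), 95--210.

\bibitem{BG75}
J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

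\bibitem{Borel53}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.

\bibitem{CG21}
D.~Crowley and X.~Gu, \emph{On $H^*(BPU_n;\mathbb{Z})$ and Weyl group invariants}, arXiv:2103.03523.

\bibitem{Dickson11}
L.~E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem{Fan25}
F.~Fan, \emph{A formula for the mod $p$ cohomology of $BPU(p)$}, arXiv:2503.23399.

\bibitem{Gu21}
X.~Gu, \emph{On the cohomology of the classifying spaces of projective unitary groups}, J. Topol. Anal. \textbf{13} (2021), 535--573.

\bibitem{Kameko}
M.~Kameko, \emph{Cohomology of the cyclic group $\mathbb{Z}/p$}, RIMS K\^oky\^uroku, no.~1679.

\bibitem{KY08}
M.~Kameko and N.~Yagita, \emph{The Brown-Peterson cohomology of the classifying spaces of the projective unitary groups $PU(p)$ and exceptional Lie groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2265--2284.

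\bibitem{KMS75}
A.~Kono, M.~Mimura, and N.~Shimada, \emph{Cohomology of classifying spaces of certain associative $H$-spaces}, J. Math. Kyoto Univ. \textbf{15} (1975), 607--617.

\bibitem{KY93}
A.~Kono and N.~Yagita, \emph{Brown-Peterson and ordinary and Morava $K$-theories of the classifying spaces of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{339} (1993), 781--798.

\bibitem{Mui75}
H.~M\`ui, \emph{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 319--369.

\bibitem{VV05}
A.~Vavpeti\v c and A.~Viruel, \emph{On the mod $p$ cohomology of $BPU(p)$}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4517--4532.

\bibitem{Vis07}
A.~Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

\end{thebibliography}
\end{document}
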